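\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Nonexistence on graphs by a convex test function]{Nonexistence for semilinear elliptic inequalities on weighted graphs by a convex test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Monticelli, Punzo and Somaglia: on a weighted graph, a one-sided bound on the Laplacian of the distance and a weighted volume bound on annuli force every nonnegative solution of $\Delta u+vu^\sigma\leq0$ to vanish. The proof consists of one convexity inequality, one summation by parts and one application of H\"older's inequality. It needs no bound on the weighted degree or on the jump size. The same argument allows a logarithmic factor in the volume bound, with the best possible exponent.
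\end{abstract}
\maketitle

\section{Introduction}

A classical question about the inequality
\begin{equation}\label{eq}
\Delta u+v(x)u^\sigma\leq0,\qquad v>0,\quad \sigma>1,
\end{equation}
is whether it has a nonnegative solution other than $u\equiv0$. On $\R^N$, with $N\geq3$ and $v\equiv1$, it has none exactly when $\sigma\leq\frac N{N-2}$; this goes back to the work of Gidas and Spruck \cite{GiS}. Mitidieri and Pohozaev \cite{MP} developed a general method for such problems, which combines test functions with H\"older's inequality. On Riemannian manifolds the dimension is replaced by the growth of volume, see \cite{GK,GrS,MMP}. In particular, Grigor'yan and Sun \cite{GrS} proved that for $v\equiv1$ the borderline growth is $R^{\frac{2\sigma}{\sigma-1}}(\log R)^{\frac1{\sigma-1}}$.

On weighted graphs, Gu, Huang and Sun \cite{GHS} obtained the same threshold when the transition probabilities along edges are bounded below. Gu, Hao, Huang and Sun \cite{GHHS} removed that restriction and proved an integral criterion, using Green functions and a decomposition of flows into paths. When a potential is present, their criterion concerns the $v\mu$-volume of balls in a metric adapted to $v\mu$, where $\mu$ is the node measure.

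The result that concerns us is due to Monticelli, Punzo and Somaglia \cite[Theorem 3.1]{MPS}. It excludes nontrivial nonnegative solutions when the distance $d$ from a fixed vertex satisfies, for some $\alpha\in[0,1]$ and for large $d$ and $R$,
\[
\Delta d\leq Cd^{-\alpha},\qquad \sum_{R<d\leq 2R}v^{-\frac1{\sigma-1}}\mu\leq CR^{\frac{(1+\alpha)\sigma}{\sigma-1}},
\]
provided that the weighted degree and the jump size are bounded. The proof in \cite{MPS} has three stages. First, the Laplacian of a smooth cut-off $\psi(d/R)$ is estimated by Taylor's formula; the last two hypotheses are needed to bound the remainder and to locate its support. Next, a power of the cut-off and Young's inequality show that $vu^\sigma\mu$ is summable. Finally, the estimate is repeated with H\"older's inequality, and the tails of this sum are used to show that it is zero. Jleli and Samet \cite{JS} recently extended the result by taking the cut-off estimate as a hypothesis; their proof retains the two stages of summability and vanishing.

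\smallskip

The purpose of this note is to prove the theorem in a single stage. We test \eqref{eq} with
\begin{equation}\label{test}
\bigl(n-\log(1+d)\bigr)_+^{\,p},\qquad p=\frac{\sigma}{\sigma-1}.
\end{equation}
This is a \emph{convex} function of $d$, so its Laplacian is controlled by $\Delta d$ alone. There is no remainder to estimate, and the hypotheses on the degree and on the jump size can be dropped. Moreover, at a fixed vertex \eqref{test} grows like $n^p$, while each of the $O(n)$ dyadic annuli meeting its support adds only a constant to the upper bound. Since $p>1$, this gives $u=0$ directly, also at critical volume growth.

The tools are standard. The test function method is that of \cite{MP}. Logarithmic cut-offs are a familiar device in critical cases (see \cite{JS2} for a recent instance), and test functions spread over many scales appear in \cite{GrS,GHS}. The convexity inequality is applied to powers in \cite{MPS,JS}, and Cheng \cite[Section 2]{C} combines it with H\"older's inequality for the $p$-th power of a Green potential. Our contribution is the observation that the whole profile can be taken convex, as in \eqref{test}, and that this one choice replaces the three stages above.

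\smallskip

Section \ref{mb} fixes the notation and the hypotheses. The results are stated in Section \ref{mr} and proved in Section \ref{proofs}. Section \ref{ex} contains an example, and Section \ref{opt} shows that the volume growth we allow is optimal. The last two sections are not needed for the proofs in Section \ref{proofs}.

\section{Mathematical background}\label{mb}

\subsection{The graph setting}
A \emph{weighted graph} $(V,\omega,\mu)$ consists of a countably infinite set $V$, a symmetric function $\omega\colon V\times V\to[0,\infty)$ vanishing on the diagonal, and a function $\mu\colon V\to(0,\infty)$. We write $x\sim y$ if $\omega_{xy}>0$. The graph is \emph{locally finite} if every vertex has finitely many neighbours.

A \emph{pseudo metric} is a symmetric function $d\colon V\times V\to[0,\infty)$ that vanishes on the diagonal and obeys the triangle inequality. Given $x_0\in V$, we abbreviate
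\[
d(x):=d(x,x_0),\qquad B_R:=\{x\in V: d(x)\leq R\}.
\]
We also write $t_+:=\max\{t,0\}$.

\subsection{The weighted Laplacian}
On a locally finite graph, the Laplacian of $u\colon V\to\R$ is
\[
\Delta u(x):=\frac1{\mu(x)}\sum_{y\sim x}\omega_{xy}\bigl(u(y)-u(x)\bigr).
\]
If $\varphi\colon V\to\R$ has finite support, then
\begin{equation}\label{parts}
\sum_V\varphi\,(\Delta u)\,\mu=\sum_V u\,(\Delta\varphi)\,\mu .
\end{equation}
Indeed, the two sides differ by $\sum_{x,y}\omega_{xy}\bigl(\varphi(x)u(y)-u(x)\varphi(y)\bigr)$, which has finitely many nonzero terms and is antisymmetric in $x$ and $y$.

\subsection{Assumptions}
Our hypotheses on the graph are the following:
\begin{equation}\label{A}
\begin{aligned}
\text{(i)}\ \ &(V,\omega,\mu)\text{ is a locally finite weighted graph};\\
\text{(ii)}\ \ &d\text{ is a pseudo metric, } x_0\in V,\text{ and every ball }B_R\text{ is finite};\\
\text{(iii)}\ \ &\Delta d\leq Cd^{-\alpha}\text{ in }V\setminus B_{R_0},\text{ for some }\alpha\geq0,\ R_0>1,\ C>0.
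\end{aligned}
\end{equation}

\begin{remark}\label{rem}
The standing assumptions of \cite{MPS} include \eqref{A}. They also require that $\alpha\leq1$, that the graph be connected, and that the weighted degree and the jump size be bounded:
\begin{equation}\label{extra}
\sup_{x\in V}\frac1{\mu(x)}\sum_{y\sim x}\omega_{xy}<\infty,\qquad \sup_{x\sim y}d(x,y)<\infty .
\end{equation}
We use none of these further conditions.
\end{remark}

\section{Main results}\label{mr}

By Remark \ref{rem}, the following statement contains \cite[Theorem 3.1]{MPS}.

\begin{theorem}\label{main}
Assume \eqref{A}. Let $\sigma>1$, and let $v\colon V\to(0,\infty)$ satisfy, for some $C>0$,
\begin{equation}\label{vol}
\sum_{x\in B_{2R}\setminus B_R}v^{-\frac1{\sigma-1}}(x)\mu(x)\leq CR^{\frac{(1+\alpha)\sigma}{\sigma-1}}\quad\text{for all }R\geq R_0 .
\end{equation}
If $u\colon V\to[0,\infty)$ satisfies \eqref{eq} in $V$, then $u\equiv0$.
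\end{theorem}

Replacing the logarithm in \eqref{test} by an iterated logarithm gives a refinement.

\begin{theorem}\label{mainlog}
Theorem \ref{main} remains true if \eqref{vol} is weakened to
\begin{equation}\label{vollog}
\sum_{x\in B_{2R}\setminus B_R}v^{-\frac1{\sigma-1}}(x)\mu(x)\leq CR^{\frac{(1+\alpha)\sigma}{\sigma-1}}(\log R)^{\frac1{\sigma-1}}\quad\text{for all }R\geq R_0 .
\end{equation}
\end{theorem}

\section{Proofs of Theorems \ref{main} and \ref{mainlog}}\label{proofs}

We first record the usual convexity inequality.

\begin{lemma}\label{convex}
If $f\in C^1([0,\infty))$ is convex, then $\Delta(f\circ d)\geq f'(d)\,\Delta d$ in $V$.
\end{lemma}

\begin{proof}
Multiply $f(d(y))-f(d(x))\geq f'(d(x))\bigl(d(y)-d(x)\bigr)$ by $\omega_{xy}/\mu(x)$ and sum over $y\sim x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p:=\frac\sigma{\sigma-1}>1$, so that $(p-1)\sigma=p$. For an integer $n\geq1$ set
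\[
\eta:=\bigl(n-\log(1+d)\bigr)_+,\qquad h:=(1+d)^{-1-\alpha}.
\]
The support of $\eta$ is finite by \eqref{A}-(ii). Below, $C$ denotes constants independent of $n$.

Since $B_{R_0}$ is finite, \eqref{A}-(iii) gives $\Delta d\leq C(1+d)^{-\alpha}$ in all of $V$. The function $t\mapsto(n-\log(1+t))_+^p$ is $C^1$ and convex, because $\log(1+t)$ is concave and $s\mapsto s_+^p$ is $C^1$, convex and nondecreasing. So Lemma \ref{convex} yields
\begin{equation}\label{lap}
-\Delta(\eta^p)\leq p\,\eta^{p-1}\frac{\Delta d}{1+d}\leq C\eta^{p-1}h\quad\text{in }V.
\end{equation}
By \eqref{eq}, \eqref{parts}, \eqref{lap} and H\"older's inequality with exponents $\sigma$ and $p$,
\[
I:=\sum_V vu^\sigma\eta^p\mu\leq-\sum_V u\,\Delta(\eta^p)\,\mu\leq C\sum_V u\,\eta^{p-1}h\,\mu
\leq CI^{\frac1\sigma}\Bigl(\sum_{\{\eta>0\}}h^pv^{-\frac1{\sigma-1}}\mu\Bigr)^{\frac1p}.
\]
As $I$ is finite, it follows that
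\begin{equation}\label{key}
I\leq C\sum_{\{\eta>0\}}h^pv^{-\frac1{\sigma-1}}\mu .
\end{equation}
On the annulus $A_k:=B_{2^{k+1}R_0}\setminus B_{2^kR_0}$, $k\geq0$, we have $h^p\leq(2^kR_0)^{-(1+\alpha)p}$. By \eqref{vol}, its contribution to the last sum is therefore at most a constant independent of $k$. Since $d<e^n<2^{2n}$ where $\eta>0$, only the finite set $B_{R_0}$ and the annuli with $k<2n$ contribute. Thus $I\leq Cn$. Keeping a single term of $I$, we get for every $x\in V$
\[
v(x)u^\sigma(x)\mu(x)\,\bigl(n-\log(1+d(x))\bigr)_+^p\leq Cn .
\]
Divide by $n^p$ and let $n\to\infty$. Since $p>1$, we obtain $u(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainlog}]
Repeat the argument with
\[
\eta:=\bigl(n-\log\log(e+d)\bigr)_+,\qquad h:=\frac{(1+d)^{-1-\alpha}}{\log(e+d)} .
\]
As $\log\log(e+t)$ is concave, Lemma \ref{convex} gives
\[
-\Delta(\eta^p)\leq \frac{p\,\eta^{p-1}\Delta d}{(e+d)\log(e+d)}\leq C\eta^{p-1}h,
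\]
and \eqref{key} follows as before. By \eqref{vollog} and $\frac1{\sigma-1}=p-1$, the annulus $A_k$ now contributes at most $C/\log(2^kR_0)\leq C/(k+1)$, and it meets $\{\eta>0\}$ only if $k<2e^n$. Hence again $I\leq Cn$. Since $\eta(x)/n\to1$ for each $x\in V$, we conclude that $u\equiv0$.
\end{proof}

\section{An example}\label{ex}

We modify the lattice of \cite[Example 5.1]{MPS} so that \eqref{extra} fails.

\begin{example}
Let $V=\Z^N$, $\mu\equiv2N$, $x_0=0$, and let $d$ be the Euclidean distance. Put $\omega_{xy}=1$ if $|x-y|=1$, put $\omega_{xy}=|x|$ if $y=-x$, and put $\omega_{xy}=0$ otherwise. Both suprema in \eqref{extra} are infinite. The edges joining $x$ to $-x$ do not affect the Laplacian of an even function, so
\[
\Delta(d^2)(x)=\frac1{2N}\sum_{i=1}^N\bigl((2x_i+1)+(-2x_i+1)\bigr)=1 .
\]
Lemma \ref{convex} with $f(t)=t^2$ gives $2d\,\Delta d\leq1$, and so \eqref{A} holds with $\alpha=1$. If $v(x)=(1+|x|)^\gamma$ with $\gamma\in\R$, the sum in \eqref{vol} is at most $CR^{N-\frac\gamma{\sigma-1}}$. By Theorem \ref{main}, the only nonnegative solution of \eqref{eq} is $u\equiv0$ whenever $\sigma>1$ and $(N-2)\sigma\leq N+\gamma$.
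\end{example}

\section{Optimality of the volume growth condition}\label{opt}

For $\alpha=1$, the power of $R$ in \eqref{vol} was shown to be sharp in \cite[Section 6]{MPS}, and the sharpness of the logarithmic exponent goes back to \cite{GrS,GHS}. The following construction shows that \eqref{vollog} is sharp for every $\alpha\in[0,1]$.

\begin{theorem}
Let $\sigma>1$, $\alpha\in[0,1]$ and $\e>0$. There are a connected weighted graph satisfying \eqref{A} and \eqref{extra}, and positive functions $u$ and $v$ on it, such that $\Delta u+vu^\sigma=0$ and
\[
\sum_{x\in B_{2R}\setminus B_R}v^{-\frac1{\sigma-1}}(x)\mu(x)\leq CR^{\frac{(1+\alpha)\sigma}{\sigma-1}}(\log R)^{\frac1{\sigma-1}+\e}\quad\text{for all }R\geq2 .
\]
\end{theorem}

\begin{proof}
Let $V=\{0,1,2,\dots\}$, $d(m,n)=|m-n|$ and $x_0=0$. Define
\[
b_n:=1+(n+1)^\alpha,\qquad a_0:=1,\qquad a_{n+1}:=\frac{b_{n+1}}{b_n-1}\,a_n .
\]
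Join only consecutive integers, and set $\omega_{n,n+1}=\mu(n)=a_n$. The sequence $(a_n)$ is increasing, so \eqref{extra} holds. For $n\geq1$,
\[
\Delta d(n)=1-\frac{a_{n-1}}{a_n}=\frac{1+b_n-b_{n-1}}{b_n}\leq\frac2{n^\alpha},
\]
so \eqref{A} holds with $R_0=2$. Moreover $\frac1{a_k}=\frac{b_k}{a_k}-\frac{b_{k+1}}{a_{k+1}}$, whence $\sum_{k\geq n}\frac1{a_k}\leq\frac{b_n}{a_n}$.

Now put
\[
q_n:=\frac1{(n+2)(\log(n+2))^{1+\e(\sigma-1)}},\qquad Q_n:=\sum_{k=0}^nq_k,\qquad u(n):=\sum_{k\geq n}\frac{Q_k}{a_k}.
\]
The sequence $(Q_n)$ is bounded, so $0<\mu(n)u(n)\leq Cb_n$. From $a_n\bigl(u(n)-u(n+1)\bigr)=Q_n$ we get $-\mu(n)\Delta u(n)=q_n$ for all $n\geq0$. Hence $\Delta u+vu^\sigma=0$ with $v(n):=q_n/(\mu(n)u^\sigma(n))$. Finally, with $p=\frac\sigma{\sigma-1}$,
\[
v^{-\frac1{\sigma-1}}(n)\mu(n)=q_n^{1-p}\bigl(\mu(n)u(n)\bigr)^p\leq C(n+2)^{(1+\alpha)p-1}(\log(n+2))^{\frac1{\sigma-1}+\e}.
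\]
Summing over $R<n\leq2R$ gives the stated bound.
\end{proof}

\end{document}
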